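# Completeness of the Matrix Linear System for Multicomponent KP and Davey–Stewartson Solutions of Hirota Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized Cole–Hopf transformation, due to Dimakis and Müller-Hoissen, maps solutions of a finite matrix linear system to solutions of the multicomponent KP hierarchy. We prove a converse that assumes only the first-order flows and one second-order flow. For two components these form the Davey–Stewartson system. A solution whose tau functions are exponential polynomials comes from a matrix linear system if and only if the polynomials in its Lax operators have a common denominator. This is automatic unless the tau function has a divisor of one of two explicit degenerate kinds, and both exceptions are needed. Completeness of the determinant formulae for dromions and lumps of Hirota type follows.

## 1. Introduction

The Cole–Hopf transformation $\phi=\psi_x\psi^{-1}$ linearizes the Burgers equation. Dimakis and Müller-Hoissen [1] showed that a generalization of it, $\Phi=YX^{-1}$, leads from the multicomponent heat hierarchy to the multicomponent KP (mcKP) hierarchy. In particular, a finite linear system with constant coefficients produces mcKP solutions, among them dromions and lumps of the Davey–Stewartson (DS) equation. They did not determine which solutions arise in this way.

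For scalar KP, decaying rational solutions were classified by Krichever, Shiota and Wilson [2–4]. For several components, the closest result we know is that of Kac and van de Leur [5], who found all polynomial tau functions of the mcKP hierarchy. Solutions attached to rational Grassmannians are studied in [6–8]. These multicomponent results start from the entire hierarchy or from a point of a Grassmannian. For the DS equation itself there are many determinant constructions [9–13], but we know of no proof that they are exhaustive.

In this work we assume only finitely many differential equations in $N+1$ variables, and we allow the tau functions to be arbitrary exponential polynomials. We give a necessary and sufficient condition for such a solution to come from a matrix linear system (Theorem 4.3). We then show that it holds whenever the tau function has no degenerate divisor (Theorem 4.4). The solution is then a block Wronskian and extends to the whole hierarchy. Unlike in [5], some condition on the divisors is unavoidable, even for polynomial tau functions.

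Several ideas are borrowed. The link between pole conditions and Darboux transformations goes back to Duistermaat and Grünbaum [14]. Extracting a wave function from an invariant space by a polynomial in the operator is a device of Berest and Chalykh [15–17]. Laplace transformations were identified with Schlesinger transformations of the mcKP hierarchy in [18], and the factorization of a constant coefficient operator is the usual description of the rational Grassmannian (see [19]). The main additional point is that the first-order flows give triangle inequalities for the growth of the entries of $\phi$. These make the Berest–Chalykh device available although $\phi$ may be unbounded and nothing is assumed about the exponents.

Section 2 introduces the equations and proves the necessary condition. Section 3 analyses poles, and Section 4 inverts the generalized Cole–Hopf transformation. Section 5 treats the DS equation and gives counterexamples. Section 6 contains concluding remarks.

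Throughout, $N\ge2$, the variables are $x_1,\dots,x_N,t$, and
$$\partial_a=\partial/\partial x_a,\qquad \partial=\partial_1+\dots+\partial_N .$$
We write $f_x$ for the derivative of a function $f$ along $\partial$. The $E_a$ are the diagonal matrix units of size $N$, and they act blockwise on block matrices. $\mathcal E$ is the ring of *exponential polynomials*, that is, finite sums $\sum P_\gamma e^{\gamma}$ with complex polynomials $P_\gamma$ and complex linear forms $\gamma=\sum\gamma_ax_a+\gamma_tt$. An element of the form $e^{\gamma}h(t)$ is called *trivial*.

## 2. The first multicomponent KP flows and the matrix linear system

In the hierarchy of [1] associated with $\{E_1,\dots,E_N\}$, put $x_a=x+t_{E_a,1}$ and $t_{E_a,2}=t$. We keep only the following equations for the $N\times N$ matrix $\phi$:
$$\partial_a\phi_{ij}=-\phi_{ia}\phi_{aj}\qquad (a\notin\{i,j\},\ i=j\text{ allowed}),\tag{2.1}$$
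and, for $i\ne j$,
$$\partial_t\phi_{ij}=(\partial_i^2-\partial_j^2)\phi_{ij}+2(\partial_i\phi_{ii}-\partial_j\phi_{jj})\phi_{ij}+\sum_{m\ne i,j}\big((\partial_m\phi_{im})\phi_{mj}-\phi_{im}\partial_m\phi_{mj}\big).\tag{2.2}$$
A *solution* means a solution of (2.1) and (2.2). Its Lax operators are
$$D_a=\partial_a-E_a\partial-[E_a,\phi],\qquad D_t=\partial_t-\partial^2-2\phi_x .$$
Note that $\sum_aD_a=0$. We write $D$ for any of them, and $D^0$ for the corresponding operator with $\phi=0$.

**Proposition 2.1.** *If (2.1) holds, the Lax operators commute if and only if (2.2) holds.*

*Proof.* Let $\Omega_a=\partial_a\phi-E_a\phi_x-[E_a,\phi]\phi$. Equation (2.1) says that $(\Omega_a)_{ij}=0$ for $i,j\neq a$. Since $\sum_a\Omega_a=0$, this is equivalent to $\Omega_a=[E_a,\theta]$ for some matrix $\theta$. Hence $[D_a,D_b]=[E_a,\Omega_b]-[E_b,\Omega_a]=0$. Furthermore,
$$[D_t,D_a]=-[E_a,\phi_t]+2\partial_a\phi_x-E_a\phi_{xx}-\phi_{xx}E_a+2[\phi_x,[E_a,\phi]].$$
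For $i,j\ne a$ the $(i,j)$ entry is $2(\Omega_a)_{ij,x}=0$. As $\sum D_a=0$, only the entries with $a=i\ne j$ remain to be considered. They vanish when
$$\partial_t\phi_{ij}=(2\partial_i-\partial)\partial\phi_{ij}+2\phi_{ii,x}\phi_{ij}-2\sum_{m\ne i}\phi_{im}\phi_{mj,x}.$$
After eliminating every derivative given by (2.1), the cubic terms cancel and (2.2) results. ∎

The matrix linear system of [1] is
$$\partial_aZ=E_aHZ,\qquad \partial_tZ=H^2Z,\qquad Z=\begin{pmatrix}X\\Y\end{pmatrix},\quad H=\begin{pmatrix}R&Q\\S&L\end{pmatrix},\quad Q=VU^\intercal .\tag{2.3}$$
Here $H$ and the block columns $U,V$ are constant, of finite size, and made of diagonal $N\times N$ blocks. The matrix $X$ is square, with $\det X\not\equiv0$. We say that
$$\phi=U^\intercal\Phi V,\qquad \Phi=YX^{-1},\tag{2.4}$$
*comes from a matrix linear system*. By [1], it is the restriction of a solution of the entire mcKP hierarchy.

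A solution is *of Hirota type* if there is a nonzero $\tau\in\mathcal E$ with
$$\phi_{aa}=\partial_a\log\tau,\qquad \tau\phi_{ij}\in\mathcal E\qquad\text{for all }a,i,j.$$
A nonzero $g\in\mathcal E$ is a *common denominator* if, for every polynomial $\mathcal P$ in the Lax operators with constant scalar coefficients, the differential operator $g\circ\mathcal P\circ g$ has coefficients with entries in $\mathcal E$. This asks for a bound on pole orders that does not depend on $\mathcal P$.

**Proposition 2.2.** *If $\phi$ comes from a matrix linear system, it is of Hirota type, and $g=\det X$ is a common denominator.*

*Proof.* The entries of $Z$ and $g\Phi$ lie in $\mathcal E$. From $\partial_aX=E_a(R+Q\Phi)X$ we get $\partial_a\log g=\operatorname{tr}(E_aR)+\phi_{aa}$. So $\tau$ can be taken to be $g$ times an exponential. Next, (2.3) implies
$$\Phi_x=S+L\Phi-\Phi(R+Q\Phi),$$
$$\partial_a\Phi-E_a\Phi_x=[E_a,\Phi](R+Q\Phi),\qquad \Phi_t-\Phi_{xx}=2\Phi_x(R+Q\Phi).$$
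Consider the pseudo-differential operators
$$W=I-U^\intercal\Phi(\partial-R)^{-1}V,\qquad \widetilde W=I+U^\intercal(\partial-L)^{-1}\circ\Phi V .$$
The last two identities give $DW=WD^0$. The first gives
$$\widetilde WW=C:=I-U^\intercal(\partial-L)^{-1}S(\partial-R)^{-1}V,$$
which has constant coefficients. Therefore $g\mathcal Pg=(gW)\,\mathcal P^0C^{-1}(\widetilde Wg)$, and every factor has coefficients in $\mathcal E$. ∎

We shall also need the standard formal dressing (cf. [20]), and include a proof for our finite set of flows.

**Lemma 2.3.** *Near a point where a solution $\phi$ is holomorphic, there is a formal series $W=I-\phi\,\partial^{-1}+w_2\partial^{-2}+\cdots$ with $DW=WD^0$ for all Lax operators. Conversely, if $W$ has this form and all $WD^0W^{-1}$ are differential operators, then they are the Lax operators of $\phi$, and $\phi$ is a solution.*

*Proof.* For $W=I-\phi\partial^{-1}$, the relations
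$$W^{-1}D_aW=D_a^0+r_a\partial^{-n}+O(\partial^{-n-1}),\qquad W^{-1}D_tW=D^0_t+r\,\partial^{1-n}+O(\partial^{-n})$$
hold with $n=1$, $r_a=-\Omega_a$, $r=0$. Suppose they hold for some $W$ and $n\geq1$. Let $d_a$ be the diagonal part of $r_a$, and let $\nabla_af=\partial_af-E_af_x$. We have $\sum r_a=0$, and commutativity yields
$$[E_a,r_b]=[E_b,r_a],\quad [E_a,r]=0,\quad \nabla_ad_b=\nabla_bd_a,\quad \nabla_ar=-2(d_a)_x .$$
The first relation gives $r_a-d_a=[E_a,y]$ for some $y$. The others are the compatibility conditions for a diagonal matrix $d$ with $\nabla_ad=-d_a$ and $2d_x=r$. Replacing $W$ by $W(I+d\,\partial^{-n}+y\,\partial^{-n-1})$ raises $n$ by one. For $n=1$ we can take $d=0$, so the coefficient $-\phi$ is preserved.

Conversely, the differential part of $WD^0W^{-1}$ is $D$. The coefficient of $\partial^{-1}$ in $D_aW=WD_a^0$ is
$$\Omega_a=-[E_a,w_2].\tag{2.5}$$
This gives (2.1), and Proposition 2.1 gives (2.2). ∎

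## 3. Poles of solutions and Laplace transformations

Let $\Gamma$ be a finitely generated group of exponents, $\mathcal E_\Gamma\subset\mathcal E$ the corresponding subring, and $\mathcal F$ its field of fractions. $\mathcal E_\Gamma$ is a Laurent polynomial ring over $\mathbb C[x_1,\dots,x_N,t]$, so it has unique factorization. Also $\mathcal F\cap\mathcal E=\mathcal E_\Gamma$, because $\mathcal E$ is a free $\mathcal E_\Gamma$-module with a basis containing $1$.

Poles are understood algebraically. For a prime $s\in\mathcal E_\Gamma$, let $p(f)$ be the pole order of $f\in\mathcal F$ at $s$, with $p(0)=-\infty$. We call $f$ *regular* at $s$ if $p(f)\le0$. For a constant vector field $\delta$ there are two cases.

- If $s\nmid\delta s$, then $p(\delta f)\le p(f)+1$, with equality if $p(f)\neq0$.
- If $s\mid\delta s$, then $p(\delta f)\le p(f)$. Comparing exponents and degrees shows that $\delta s/s$ is constant. So after division by one of its exponentials, $s$ is annihilated by all such $\delta$.

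In both cases $\delta$ preserves regularity. Put $s_a=\partial_as$ and $J=\{a: s\nmid s_a\}$. We call $s$ *temporal* if $J=\emptyset$, and *exceptional* if $J=\{a,b\}$ with $a\neq b$ and $s\mid s_a^2-s_b^2$. Up to a unit, a temporal prime depends only on $t$. An exceptional prime depends only on $t$ and one of $x_a\pm x_b$.

For a solution with entries in $\mathcal F$, put $p_{ij}=p(\phi_{ij})$. For distinct $i,j,m$, equation (2.1) gives
$$p_{im}+p_{mj}\le p_{ij}\quad(m\notin J),\qquad p_{im}+p_{mj}=p_{ij}+1\quad(m\in J,\ p_{ij}>0).\tag{3.1}$$

**Lemma 3.1.** *Let $s$ be a prime that is not exceptional. If the diagonal entries of a solution are regular at $s$, then all entries are.*

*Proof.* From $\phi_{ij}\phi_{ji}=-\partial_j\phi_{ii}$ we have $p_{ij}+p_{ji}\le0$.

First let $i\neq j$ and $J\subset\{i,j\}$, and suppose $p=p_{ij}>0$. By (3.1), the sum in (2.2) has pole order at most $p$. If $J\ne\emptyset$, the only term of order $p+2$ in (2.2) comes from $(\partial_i^2-\partial_j^2)\phi_{ij}$. It carries the factor $p(p+1)(s_i^2-s_j^2)$, which is nonzero modulo $s$. If $J=\emptyset$, then $s\nmid\partial_ts$ since $s$ is not a unit, and $\partial_t\phi_{ij}$ is the only term of order $p+1$. Both cases are impossible.

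Next, for distinct $i,a,b$ with $a,b\in J$, we claim that
$$p_{ia}>0\quad\Longrightarrow\quad p_{ba}>p_{ia}.\tag{3.2}$$
Indeed $p_{ib}+p_{ba}=p_{ia}+1$. If $p_{ib}>0$, then also $p_{ia}+p_{ab}=p_{ib}+1$, and adding gives $p_{ab}+p_{ba}=2$, which is false. So $p_{ib}\le0$, and (3.2) follows. The same holds with all index pairs reversed.

If $|J|\ge3$, applying (3.2) twice excludes a pole with both indices in $J$. If $|J|=2$, the first step excludes it. By (3.2), or by the first step when $|J|=1$, there is then no pole with exactly one index in $J$. Finally, if $J\neq\emptyset$, (3.1) excludes a pole with both indices outside $J$. ∎

**Lemma 3.2.** *Let $\phi$ be of Hirota type, and let $s$ be a prime factor of $\tau$ that is not exceptional. If $a,b\in J$ are distinct, then $s\nmid\tau\phi_{ab}$.*

*Proof.* Let $\kappa\geq1$ be the multiplicity of $s$ in $\tau$. Then
$$\phi_{ab}\phi_{ba}=-\partial_a\partial_b\log\tau=\kappa s_as_b\,s^{-2}+O(s^{-1}),$$
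so $p_{ab}+p_{ba}=2$.

Suppose there is a third index $c\in J$. By (2.1),
$$\phi_{ac}\phi_{cb}\phi_{ba}=-(\partial_c\phi_{ab})\phi_{ba}=p_{ab}\,\kappa s_as_bs_c\,s^{-3}+O(s^{-2}),$$
and likewise with $a$ and $b$ exchanged. The product of these two expressions is $(\phi_{ab}\phi_{ba})(\phi_{bc}\phi_{cb})(\phi_{ca}\phi_{ac})$. Hence $p_{ab}p_{ba}=\kappa$.

If $J=\{a,b\}$, divide (2.2) by $\phi_{ab}$. The terms of order $s^{-2}$ give $p_{ab}(p_{ab}+1)=2\kappa$, and similarly $p_{ba}(p_{ba}+1)=2\kappa$.

In either case $p_{ab}=p_{ba}=\kappa=1$. ∎

**Lemma 3.3** (Laplace transformation, cf. [18]). *Let $\phi$ be a solution with entries in $\mathcal F$ and $\phi_{ij}\ne0$ for some $i\neq j$. There is a matrix differential operator $G$ in $\partial$ over $\mathcal F$, with differential inverse, such that the $GDG^{-1}$ are the Lax operators of a solution $\phi'$ over $\mathcal F$ with*
$$\phi'_{aa}=\phi_{aa}+\partial_a\log\phi_{ij}.$$

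*Proof.* Let $(i,j)=(1,2)$ and $u=\phi_{12}$. Define
$$(G\psi)_1=\Big(\partial-\frac{\partial_1u}{u}\Big)\psi_1+\sum_{m\ge2}\phi_{1m}\psi_m,\qquad (G\psi)_2=-\frac{\psi_1}{u},$$
$$(G\psi)_m=\psi_m-\frac{\phi_{m2}}{u}\psi_1\quad(m\ge3).$$
Solving successively for $\psi_1$, the $\psi_m$ and $\psi_2$ shows that $G^{-1}$ is a differential operator.

Take $W$ from Lemma 2.3. By (2.5), $(w_2)_{12}=\partial_2u+u\phi_{22}$. Using this and $\partial_mu=-\phi_{1m}\phi_{m2}$ for $m\geq 3$, we find that the second column of $GW$ is $e_2\partial^{-1}+O(\partial^{-2})$. The first column is $e_1\partial+O(1)$, and the $m$th is $e_m+O(\partial^{-1})$ for $m\ge3$. Hence
$$W':=GW\operatorname{diag}(\partial^{-1},\partial,1,\dots,1)=I-\phi'\partial^{-1}+\cdots,$$
and the diagonal entries are
$$\phi'_{11}=\phi_{11}+\frac{\partial_1u}{u},\qquad \phi'_{22}=\frac{(w_2)_{12}}{u},\qquad \phi'_{mm}=\phi_{mm}-\frac{\phi_{1m}\phi_{m2}}{u},$$
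as asserted. The operators $W'D^0W'^{-1}=GDG^{-1}$ are differential, so Lemma 2.3 applies. The off-diagonal entries of $\phi'$ are coefficients of the $GD_aG^{-1}$, and thus lie in $\mathcal F$. ∎

We now impose two conditions on divisors in $\mathcal E$.

**(A)** No nontrivial divisor of $\tau$ is a function of $t$ and $x_a+x_b$ only, or of $t$ and $x_a-x_b$ only, where $a\ne b$.

**(B)** No nontrivial common divisor of $\tau$ and all $\tau\phi_{ij}$, $i\neq j$, is a function of $t$ and a single $x_a$ only.

**Proposition 3.4.** *If a solution of Hirota type satisfies (A) and (B), then a power of $\tau$ is a common denominator.*

*Proof.* Let $\Gamma$ contain the exponents of $\tau$ and $\tau\phi$. At primes not dividing $\tau$, the Lax operators are regular. By Lemma 3.1 the same holds at temporal primes, since there $\partial_a\log\tau$ is regular.

Let $s$ be any other prime factor of $\tau$. By (A) it is not exceptional. There are $i\ne j$ with $s\nmid\tau\phi_{ij}$, by (B) if $|J|=1$ and by Lemma 3.2 otherwise. The solution $\phi'$ of Lemma 3.3 has diagonal entries $\partial_a\log(\tau\phi_{ij})$, which are regular at $s$. By Lemma 3.1, $\phi'$ is regular at $s$.

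Thus $\mathcal P=G^{-1}\mathcal P'G$, where $\mathcal P'$ is regular at $s$ and $G$ does not depend on $\mathcal P$. For large $M$, both $\tau^MG^{-1}$ and $G\circ\tau^M$ are regular at $s$. Since $\tau$ has finitely many prime factors, one $M$ serves for all. ∎

## 4. Inversion of the generalized Cole–Hopf transformation

Let $\phi$ be of Hirota type with a common denominator $g$, and let $\Gamma$ contain the exponents of $\tau$, $\tau\phi$ and $g$. The Lax operators are regular at temporal primes, so we may and do remove all such primes from $g$.

Let $k$ be an indeterminate. Choose a total order on $\Gamma$ compatible with addition, and order $\Gamma\times\mathbb Z$ lexicographically. For nonzero $f\in\mathbb C(k)\otimes\mathcal E_\Gamma$, let $\gamma$ be its largest exponent. Let $P$ be the top homogeneous part, of degree $m$, of the polynomial multiplying $e^\gamma$. Put
$$\deg f=(\gamma,m),\qquad \operatorname{lt}f=Pe^\gamma,$$
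and extend both to quotients. For a constant vector field $\delta$ and $\deg f=(\gamma,m)$, the quotient rule gives
$$\deg\big(\delta f-\gamma(\delta)f\big)\le(\gamma,m-1).\tag{4.1}$$
If $\gamma=0$ and $\delta(\operatorname{lt}f)\ne0$, then $\operatorname{lt}(\delta f)=\delta(\operatorname{lt}f)$. By (4.1), first derivatives of $\log f$ have degree at most $(0,0)$, and second derivatives have degree at most $(0,-2)$.

Let $\deg'$ be defined in the same way with the opposite order on $\Gamma$. Let $\mathcal O$ consist of those $f\in\mathcal F$ for which $\deg f\le(0,0)$ and the $\Gamma$-part of $\deg'f$ is at most $0$ in the opposite order. This is a differential ring containing all logarithmic derivatives.

**Lemma 4.1.** *If $f\in\mathcal O$ is independent of $x_1,\dots,x_N$ and regular at all temporal primes, then $f$ is constant.*

*Proof.* A pole of $f$ could only occur at a prime with $J=\emptyset$. So $f\in\mathcal E_\Gamma$. Its exponents are both $\le0$ and $\ge0$. Hence it is a polynomial, of degree at most zero. ∎

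**Proposition 4.2.** *For each $a$ there is a vector $\chi$ with entries in $g^{-1}\mathbb C(k)\otimes\mathcal E_\Gamma$ such that all Lax operators annihilate $e^{kx_a+k^2t}\chi$, and*
$$\chi=e_a+O(k^{-1})\qquad(k\to\infty).$$
*The coefficients of the expansion in $k^{-1}$ lie in $\mathcal O$ for $\chi_a$, and in $\phi_{ia}\mathcal O$ for $\chi_i$, $i\ne a$.*

*Proof.* Let $a=1$. Conjugation by $e^{kx_1+k^2t}$ turns the Lax operators into commuting operators $T_c$, $T_t$ with
$$T_t=\partial_t-2k\partial-\partial^2-2\phi_x,\qquad (T_c\chi)_i=(\partial_c+k\delta_{c1})\chi_i+\phi_{ic}\chi_c\quad(i\ne c),$$
and $\sum_cT_c=0$. Below, $b$ runs over $2,\dots,N$.

*Step 1: a finite-dimensional invariant space.* Let $\operatorname{lt}g=Pe^{\gamma_0}$ and $v=ge^{-\gamma_0}e_1$. Let $\mathcal V$ be the $\mathbb C(k)$-span of the images of $v$ under all products of the $T$'s. Since $g$ is a common denominator, $g\chi$ has entries in $\mathbb C(k)\otimes\mathcal E_\Gamma$ for every $\chi\in\mathcal V$.

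Let $\nu$ be any of the following degree functions: $\deg$, $\deg'$, the total polynomial degree, or the maximum over the exponents of a homomorphism $\Gamma\to\mathbb Z$. Each is additive on products and is not increased by differentiation. Put $\varepsilon_1=1$ and $\varepsilon_i=\phi_{i1}$ for $i\ne1$. Then
$$\nu(\phi_{ij}\varepsilon_j)\le\nu(\varepsilon_i)\qquad\text{for all }i,j.\tag{4.2}$$
For $j=1\neq i$ this is an equality. For $i=j$ it holds because $\phi_{ii}$ is a logarithmic derivative. Otherwise it follows from $\phi_{ij}\phi_{j1}=-\partial_j\phi_{i1}$.

By (4.2), the $T$'s preserve any system of inequalities $\nu(\chi_i)\le\nu(\varepsilon_i)+d$, $i=1,\dots,N$. In particular $\chi_i=0$ if $\varepsilon_i=0$. Consequently the entries of $g\chi$, $\chi\in\mathcal V$, have bounded polynomial degree and exponents in a fixed finite set. So $\dim\mathcal V<\infty$.

Put $\|\chi\|=\max_i(\deg\chi_i-\deg\varepsilon_i)$, taken over the $i$ with $\varepsilon_i\neq0$. Then $\|T\chi\|\le\|\chi\|$. Since $\phi_{1b}\varepsilon_b$ and $\phi_{11,x}$ are, up to sign, second derivatives of $\log\tau$,
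$$(T_b\chi)_1=\partial_b\chi_1+\cdots,\qquad (T_t\chi)_1=(\partial_t-2k\partial-\partial^2)\chi_1+\cdots,\tag{4.3}$$
where the omitted terms have degree at most $\|\chi\|-(0,2)$.

*Step 2: the joint generalized kernel.* Let $\mathcal V_0\subset\mathcal V$ be the subspace on which all $T$'s are nilpotent. We claim that every nonzero $\chi\in\mathcal V_0$ satisfies
$$\|\chi\|=\deg\chi_1=(0,m)\quad\text{with }m\ge0.\tag{4.4}$$

Suppose that $\|\chi\|>\deg\chi_1$, with the maximum attained at $i\ne1$. The operator $\partial_1+k$ preserves degrees, because $k$ is an indeterminate. So $(T_1\chi)_i$ has the same degree as $\chi_i$, whereas $\deg(T_1\chi)_1<\|\chi\|$ by (4.3). Thus $T_1\chi$ is nonzero and has the same property, contradicting nilpotency. Hence $\|\chi\|=\deg\chi_1$.

Write $\operatorname{lt}\chi_1=\rho e^\gamma$ and $\gamma_x=\sum\gamma_c$. By (4.1) and (4.3), $T_b$ and $T_t$ multiply this leading term by $\gamma_b$ and $\gamma_t-2k\gamma_x-\gamma_x^2$, respectively, whenever these factors are nonzero. Nilpotency forces all of them to vanish, so $\gamma=0$.

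Now (4.3) shows that $T_b$ and $T_t$ act on the leading term as the vector fields
$$\delta_b=\partial_b,\qquad\delta_t=\partial_t-2k\partial,$$
whenever the result is nonzero. So a power of each of these annihilates the homogeneous rational function $\rho$. The denominator of $\rho$ divides $P$, which does not involve $k$. If $q\in\mathbb C[x_1,\dots,x_N,t]$ were an irreducible factor of this denominator, then $\delta_bq=\delta_tq=0$, since otherwise the pole order would grow under differentiation. As $q$ is independent of $k$, all its derivatives would vanish. So $\rho$ is a polynomial, and (4.4) is proved. The same argument applies to $\deg'$.

*Step 3: an exact solution.* For $T\in\{T_2,\dots,T_N,T_t\}$, write the minimal polynomial on $\mathcal V$, up to a scalar, as $z^lq_T(z)$ with $q_T(0)=1$. Then
$$w=\prod_Tq_T(T)\,v\in\mathcal V_0 .$$
Let $m$ be the degree of $P$. By (4.1) and (4.3), $\|\eta\|\le(0,m)$ implies $\deg(T\eta)_1<(0,m)$. Therefore $\operatorname{lt}w_1=P$.

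For $\mu_b\in\mathbb C$, homogeneity of $P$ gives
$$\Big(\delta_t+\sum\mu_b\delta_b\Big)^mP=m!\,P(-2k,\ \mu_2-2k,\ \dots,\ \mu_N-2k,\ 1).$$
The points on the right fill the hyperplane $t=1$. So for suitable $\mu_b$ this is a nonzero element of $\mathbb C(k)$. A scalar multiple $\chi\in\mathcal V_0$ of $(T_t+\sum\mu_bT_b)^mw$ then has $\operatorname{lt}\chi_1=1$. Each $T\chi$ lies in $\mathcal V_0$ and has first entry of degree less than $(0,0)$. By (4.4), $T\chi=0$.

*Step 4: expansion in $k$.* Since $g$ does not involve $k$, the degree bounds pass to the coefficients of the expansion at $k=\infty$. So (4.4), for both orders, gives the last assertion of the proposition.

Let $\eta\,k^l$ be the first nonzero term of the expansion. The equation $T_1\chi=0$ gives $\eta_b=0$. Then $T_b\chi=0$ gives $\partial_b\eta_1=0$, and $T_t\chi=0$ gives $\eta_{1,x}=0$. By Lemma 4.1, $\eta_1$ is a nonzero constant. But every coefficient of $\chi_1-1$ has degree less than $(0,0)$. Hence $l=0$ and $\eta_1=1$. ∎

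**Theorem 4.3.** *For a solution $\phi$ of (2.1), (2.2), the following are equivalent.*

1. *$\phi$ comes from a matrix linear system.*
2. *$\phi$ is of Hirota type and has a common denominator.*
3. *There are $n\geq1$ and an $N\times nN$ matrix $F$ over $\mathcal E$, with $\partial_aF=E_aF_x$ and $F_t=F_{xx}$, such that the block Wronski matrix $X$ with block rows $F,\partial F,\dots,\partial^{n-1}F$ has nonzero determinant and $\phi$ is the lower right block of $X_xX^{-1}$.*

*In case 3, $\tau=h(t)\det X$ for some function $h$, and $H$ can be taken to be a complex companion matrix tensored with $I$.*

*Proof.* 1 ⇒ 2 is Proposition 2.2.

2 ⇒ 3. Use the vectors of Proposition 4.2 as the columns of a matrix. Multiply it by a monic polynomial in $k$, of positive degree $n$, that clears the denominators in $k$. Replacing $k^j$ by $\partial^j$, placed on the right, gives an operator
$$K=\partial^n-\tilde\phi\,\partial^{n-1}+\cdots .$$
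Each $DK-KD^0$ is a differential operator in $\partial$ alone that annihilates all $e^{kx_a+k^2t}e_a$. Hence
$$DK=KD^0.\tag{4.5}$$
The coefficients of $K$ are regular at temporal primes. Those of $K_{aa}$ lie in $\mathcal O$, and those of $K_{ia}$, $i\neq a$, lie in $\phi_{ia}\mathcal O$.

The matrix $\phi^\intercal(x_1,\dots,x_N,-t)$ is again a solution of Hirota type. Up to signs and the reflection of $t$, its Lax operators are the formal adjoints of the $D$'s, so it has a common denominator too. Apply the same construction to it, with the reflected order on the exponents, and take adjoints. We obtain a monic $K'$, regular at temporal primes, with $K'D=D^0K'$. The coefficients of $K'_{aa}$ lie in $\mathcal O$, and those of $K'_{ai}$ lie in $\phi_{ai}\mathcal O$.

The monic operator $A=K'K=\sum A_j\partial^j$ commutes with all $D^0$. The diagonal entries of the $A_j$ lie in $\mathcal O$, since $\phi_{ai}\phi_{ia}\in\mathcal O$. Commutation means
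$$\partial_aA_j-E_aA_{j,x}=[E_a,A_{j-1}],\qquad A_{j,t}-A_{j,xx}=2A_{j-1,x}.$$
Suppose $A_j$ is constant. Then $A_{j-1}$ is diagonal and $A_{j-1,x}=0$. The diagonal part of the first relation, for $j-1$, now gives $\partial_aA_{j-1}=0$. By Lemma 4.1, $A_{j-1}$ is constant. By descending induction, $K'K$ is diagonal with constant coefficients.

The order $\partial^n$ of (4.5) shows that $c=\tilde\phi-\phi$ is diagonal and $c_x=0$. For $i\neq a$, the $(i,i)$ entry at order $\partial^{n-1}$ in $D_aK=KD_a^0$ reads $\partial_a\tilde\phi_{ii}=-\phi_{ia}\phi_{ai}$. Hence $c$ is independent of all $x_a$, and it is constant by Lemma 4.1. Replace $K$ by $K(\partial+c)$ and $n$ by $n+1$. Then (4.5) still holds, $K'K$ is still constant and diagonal, and now $\tilde\phi=\phi$.

On a small polydisc where $K$ is holomorphic, $\ker K$ is a free module of rank $nN$ over the functions annihilated by $\partial$. By (4.5), the commuting operators $D^0$ preserve this module and define a flat connection on it. Let the columns of $F$ be a basis of flat sections. Then $\partial_aF=E_aF_x$ and $F_t=F_{xx}$, and the Wronski matrix $X$ is invertible. The equation $KF=0$ says that the lower right block of $X_xX^{-1}$ is $\phi$. Finally, $K'KF=0$ shows that $F$ is annihilated by a scalar polynomial in $\partial$. Together with the other equations for $F$, this implies that its entries lie in $\mathcal E$.

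3 ⇒ 1. Choose a monic scalar polynomial $\pi$ of degree $l>n$ with $\pi(\partial)F=0$. Let $Z$ have block rows $F,\partial F,\dots,\partial^{l-1}F$. It satisfies (2.3), with $H$ the companion matrix of $\pi$ tensored with $I$. The first $n$ block rows form $X$. The only nonzero block of $Q$ is an identity matrix in position $(n,1)$. So $Q=VU^\intercal$ with $V=e_n\otimes I$ and $U=e_1\otimes I$, and (2.4) holds. Since $\operatorname{tr}(E_aR)=0$, we have $\partial_a\log\det X=\phi_{aa}$. ∎

**Theorem 4.4.** *Every solution of Hirota type satisfying (A) and (B) comes from a matrix linear system. It has the Wronskian form of Theorem 4.3 and extends to a solution of the entire mcKP hierarchy.*

*Proof.* Combine Proposition 3.4 with Theorem 4.3. The extension is obtained as in [1], by adding the flows $\partial Z/\partial t_{E_a,j}=E_aH^jZ$. ∎

**Remark 4.5.** In statement 3, $X_xX^{-1}$ is an ordinary Cole–Hopf transform. So every solution obtained from a finite matrix linear system is a block of a solution of the multicomponent Burgers hierarchy of [1].

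## 5. Davey–Stewartson dromions and lumps

Let $N=2$, $u=\phi_{12}$, $v=\phi_{21}$ and $\Delta=\partial_1^2-\partial_2^2$. A solution of Hirota type is a solution of
$$u_t=\Delta u+2u\,\Delta\log\tau,\qquad -v_t=\Delta v+2v\,\Delta\log\tau,\qquad uv=-\partial_1\partial_2\log\tau,\tag{5.1}$$
with $\tau,\tau u,\tau v\in\mathcal E$. This is the DS system in the form used in Hirota's method. By the changes of variables in [1, Section 5], the two physical cases have $t\in\mathrm i\mathbb R$ and $(x_1,x_2)$ in the real planes
$$\Sigma_{\rm I}=\{x_1\in\mathrm i\mathbb R,\ x_2\in\mathbb R\}\quad\text{(DS-I)},\qquad \Sigma_{\rm II}=\{x_2=\mathrm i\bar x_1\}\quad\text{(DS-II)}.$$

**Corollary 5.1.** *Let $(\tau,u,v)$ be a solution of (5.1) of Hirota type. Suppose that one of the following holds for all $t$ in an open interval of $\mathrm i\mathbb R$.*

**(I)** *$\tau$ has no zero on $\Sigma_{\rm I}$, and $\tau,\tau u,\tau v$ have no nontrivial common divisor.*

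**(II)** *$\tau$ is a polynomial with no zero on $\Sigma_{\rm II}$, and $uv\to0$ at infinity on $\Sigma_{\rm II}$.*

*Then the solution comes from a matrix linear system, and $\tau$ is a double Wronskian up to a factor depending on $t$.*

*Proof.* Let $f(\zeta,t)$ be a nontrivial exponential polynomial in two variables. For all $t$ outside a discrete set, $f(\cdot,t)$ is not a constant multiple of an exponential. By Hadamard's factorization theorem it then has a zero $\zeta\in\mathbb C$.

On $\Sigma_{\rm I}$, each of $x_1\pm x_2$ takes all complex values. So (I) implies (A), and (B) is assumed.

On $\Sigma_{\rm II}$, each of $x_1,x_2$ takes all complex values, so (II) implies (B). Put $z=x_1+x_2$ and $w=x_1-x_2$. On $\Sigma_{\rm II}$ these run independently over two real lines. Suppose $\tau$ has a nontrivial divisor depending only on $(z,t)$. Up to a unit, this divisor is a polynomial. It divides the leading coefficient $c(z,t)$ of $\tau$ with respect to $w$, so $c$ depends on $z$. Since $\partial_1\partial_2=\partial_z^2-\partial_w^2$,
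$$uv\to-\partial_z^2\log c\qquad(w\to\infty).$$
This limit is nonzero for generic $(z,t)$, contradicting the decay. The same argument applies with $z$ and $w$ exchanged. So (A) holds, and Theorem 4.4 applies. ∎

Case (I) covers dromions, solitoffs and line solitons with coprime tau functions, and needs no decay assumption. Case (II) covers lumps with polynomial tau function of any degree.

The following examples show that neither hypothesis of Theorem 4.4 can be dropped. If either solution came from a matrix linear system, Propositions 2.2 and 4.2 would supply a vector $\chi$ with $\chi_1\neq0$, whose entries have integer orders at every prime.

**Example 5.2.** Let $z=x_1+x_2$ and
$$\tau=z^2,\qquad u=v=\sqrt2/z .$$
This solves (5.1) and satisfies (B), but not (A). The equations for $\chi$ include
$$\partial_2\chi_1+u\chi_2=0,\qquad (\partial_1+k)\chi_2+v\chi_1=0 .$$
If $(\alpha,\beta)z^m$ is the lowest term of $\chi$, then $m\alpha=-\sqrt2\beta$ and $m\beta=-\sqrt2\alpha$. So $m^2=2$, which is impossible.

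**Example 5.3.** Let $\tau=x_1^2$ and $u=v=0$. This solves (5.1) and satisfies (A), but not (B). Here
$$(\partial_t-2k\partial-\partial^2+4x_1^{-2})\chi_1=0 .$$
The order $m$ of $\chi_1$ at $x_1=0$ would satisfy $m(m-1)=4$, which is again impossible.

## 6. Conclusions

For any number of components, the solutions produced by the matrix linear system of [1] are exactly the solutions of Hirota type of (2.1), (2.2) that have a common denominator. This condition can fail only through divisors of $\tau$ that depend on $t$ and on a single $x_a$ or $x_a\pm x_b$. Without such divisors, the first-order flows and one second-order flow already force the Wronskian form, and with it all higher flows. For the DS equation this shows that the determinant formulae are complete for the regular solutions in Corollary 5.1.

When degenerate divisors are present, Theorem 4.3 remains a criterion, but we have not reduced it to finitely many explicit equations. We have not treated nonzero backgrounds, for which $\tau$ contains the exponential of a quadratic form, nor the hierarchies of [1] associated with commuting matrices that are not diagonalizable.
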